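\documentclass[reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathrm i}
\newcommand{\g}{\mathfrak g}
\newcommand{\ba}{\mathbf a}
\newcommand{\bi}{\mathbf i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
\newcommand{\sn}{\mathsf n}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[$R$ matrices for the modular double]{Positive representations and quantum
$R$ matrices for the modular double of all untwisted quantum affine algebras}
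\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra $\g$ we construct irreducible positive
representations of the modular double formed by $U_q(\hat\g)$ and its
Langlands dual. They are labeled by analogs of Drinfeld polynomials, and the
tensor product of two of them is the representation labeled by the product of
the polynomials. It follows that any two admit a unitary $R$ matrix, unique up
to a scalar. We express it as a finite product of quantum dilogarithms and
obtain solutions of the Yang--Baxter equation in all types.
\end{abstract}

\maketitle

\section{Introduction}

The standard source of solutions to the Yang--Baxter equation
\begin{equation}\label{ybe}
R_{1,2}R_{1,3}R_{2,3}=R_{2,3}R_{1,3}R_{1,2}
\end{equation}
with spectral parameters is the finite dimensional representation theory of
quantum affine algebras $U_q(\hat\g)$. The simple modules are labeled by
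Drinfeld polynomials, their tensor products are generically simple, and the
$R$ matrix exchanges two factors \cite{CP}. Models with continuous spins call
for a Hilbert space version of this theory, with Faddeev's modular double
\cite{F} as the symmetry.

For quantum groups of finite type the relevant objects are the positive
representations of Frenkel and Ip \cite{FI,I1}. Their tensor products in type
$A$ were decomposed in \cite{SS1}. Less is known in the affine case. The
$R$ operator for $\widehat{sl}_2$ was found in \cite{BT} and factorized in
\cite{CD}, and special representations of $U_q(\widehat{sl}_n)$ were treated
in \cite{MT,I2}. Kuniba, Okado and Sergeev \cite{KOS} went beyond type $A$ by
reducing the tetrahedron equation with boundary vectors. For each of
$C^{(1)}_n$, $D^{(2)}_{n+1}$ and $A^{(2)}_{2n}$ they obtained one family of
solutions, and found that it commutes with both $U_q(\hat\g)$ and
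$U_{\tilde q}({}^L\hat\g)$. Their method rests on $q$-oscillators and is tied
to these Dynkin diagrams.

In this paper we give a construction for every simple Lie algebra $\g$ and every
nonzero dominant element of its coroot lattice. Our first result, Theorem
\ref{th:1}, provides irreducible positive representations $V_\ba$ of the modular
double. The label $\ba$ is a collection of positive numbers attached to the
nodes, which play the role of the roots of Drinfeld polynomials. Our second
result, Theorem \ref{th:2}, is the unitary equivalence
\[
V_\ba\otimes V_{\ba'}\simeq V_{\ba\cup\ba'} .
\]
It yields the existence, uniqueness and unitarity of the $R$ matrix, together
with a formula for it in terms of four Baxter operators. Every affine type except
$A^{(2)}_{2n}$ occurs as one of the two halves of these modular doubles. We work
with $q=e^{\pi\I b^2}$ and $b>0$, whereas \cite{KOS} takes $|b|=1$.

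The key step is Proposition \ref{pr:toda}. For any node of the Dynkin diagram,
the factorization coordinates of the loop group can be mutated into a chart
containing an open Toda chain. The proof is uniform and needs no minuscule
weight.

Several ingredients come from earlier work. Chevalley generators were realized
as cluster monomials in finite type in \cite{SS1,GS}. Algebraic representations
by difference operators with the parameters $\ba$ are due to \cite{GKLO,FT}.
The Toda chart for $sl_2$ is that of \cite{GSV,FKRD}. Encoding a parameter by an
extra vertex, and moving it along a Toda chain by mutations, is the idea of
Schrader and Shapiro \cite{SS2}. An algebraic relative of our formula for $R$,
based on Theta series, appears in \cite{Z}.

The paper is organized as follows. Section \ref{sec:main} states the results.
Section \ref{sec:cl} collects the cluster theory we use. Section \ref{sec:bax}
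constructs the Toda charts and the Baxter transformations. Section \ref{sec:lax}
introduces the Lax matrix and the Chevalley generators. The theorems are proved
in Section \ref{sec:pf}, and Section \ref{sec:ex} gives examples. Appendix
\ref{app} contains the Poisson bracket computations.

\section{Modular double and main results}\label{sec:main}

\subsection{Positive representations}
Let $\g$ be simple of rank $r$, with highest root $\theta$ and Coxeter number
$h$. Let $\alpha_0,\dots,\alpha_r$ be the simple roots of the untwisted affine
algebra $\hat\g$, with $(\alpha_i,\alpha_j)=d_iC_{ij}$ and $C_{ii}=2$. Fix $b>0$
and put
\[
b_i=b\sqrt{d_i},\qquad q_i=e^{\pi\I b_i^2},\qquad \tilde q_i=e^{\pi\I/b_i^2}.
\]
We use rescaled generators $E_i,F_i,K_i^{\pm1}$ $(0\le i\le r)$ of
$U_q(\hat\g)$. The $K_i$ commute, the $E_i$ and the $F_i$ satisfy the $q$-Serre
relations, and
\begin{equation}\label{rel}
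K_iE_j=q_i^{C_{ij}}E_jK_i,\quad K_iF_j=q_i^{-C_{ij}}F_jK_i,\quad
[E_i,F_j]=\delta_{ij}(q_i-q_i^{-1})(K_i^{-1}-K_i).
\end{equation}
The algebra $U_{\tilde q}({}^L\hat\g)$ is defined by replacing $q_i,C_{ij}$ with
$\tilde q_i,C_{ji}$.

A \emph{positive representation of the modular double} is a family of injective
positive self-adjoint operators $E_i,F_i,K_i$ with the following property. Put
\[
\tilde E_i=E_i^{1/b_i^2},\qquad\tilde F_i=F_i^{1/b_i^2},\qquad
\tilde K_i=K_i^{1/b_i^2}.
\]
Then all these operators have a common invariant core on which the first family
represents $U_q(\hat\g)$, the second represents $U_{\tilde q}({}^L\hat\g)$, and
each member of the first commutes up to sign with each member of the second.
Such signs also occur in \cite{I1,KOS}.

An \emph{intertwiner} is a bounded operator intertwining all imaginary powers of
the generators. A representation is \emph{irreducible} if its self-intertwiners
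are scalars. Tensor products are defined by
\begin{equation}\label{cop}
\Delta K_i=K_i\otimes K_i,\quad \Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,
\end{equation}
where sums of positive operators are form sums.

\subsection{Main theorems}
A \emph{datum} $\ba$ assigns to each $i=1,\dots,r$ a multiset
$\{a_{i1},\dots,a_{i\lambda_i}\}$ of positive numbers, such that
\[
\lambda=\sum_i\lambda_i\varpi_i^\vee=\sum_in_i\alpha_i^\vee
\]
is a nonzero element of the coroot lattice. We call $\lambda$ its degree and put
$n=\sum n_i$. All $n_i$ are positive. Unions of data are taken node by node.

\begin{theorem}\label{th:1}
For every datum $\ba$ there is an irreducible positive representation $V_\ba$ of
the modular double on $L^2(\R^n)$. Different data of the same degree give
inequivalent representations.
\end{theorem}

\begin{theorem}\label{th:2}
These representations have the following properties.
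\begin{enumerate}
\item $V_\ba\otimes V_{\ba'}$ is unitarily equivalent to $V_{\ba\cup\ba'}$. Its
dual generators are also given by the coproduct \eqref{cop}.
\item The intertwiners $V_\ba\otimes V_{\ba'}\to V_{\ba'}\otimes V_\ba$ are the
multiples of the unitary operator $\check R(\ba,\ba')$ in \eqref{R}. It is a
finite product of quantum dilogarithms and of operators implementing affine
symplectic maps.
\item Let $R$ be $\check R$ followed by the flip of the factors. Then \eqref{ybe}
holds on $V_\ba\otimes V_{\ba'}\otimes V_{\ba''}$ for any three data of the same
degree. For arbitrary degrees it holds up to a phase independent of the entries
of the data.
\end{enumerate}
\end{theorem}

We do not determine the phase for unequal degrees.

\section{Cluster charts and their quantization}\label{sec:cl}

\subsection{Global monomials}
Let $\Gamma$ be a lattice with a rational skew form $\omega$. The monomials $X^v$
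$(v\in\Gamma)$ have the bracket $\{X^v,X^w\}=\omega(v,w)X^{v+w}$. We write
$[f]=v$ if $f=\pm X^v$. A \emph{seed} is a subset of a basis of $\Gamma$. Its
elements $e$ are called \emph{vertices}, and they carry weights $d_e>0$ such that
$\langle v,e\rangle:=\omega(v,e)/d_e\in\Z$ for all $v\in\Gamma$. The mutation at
$e$ defines new coordinates and vertices by
\begin{equation}\label{mut}
X^v=X'^v(1+X'^e)^{\langle v,e\rangle},\qquad e\mapsto-e,\qquad
e'\mapsto e'+\max(\langle e',e\rangle,0)\,e\quad(e'\ne e).
\end{equation}
The coordinate systems reached by mutations are the \emph{charts} of the atlas.
A function is \emph{regular} if it is a Laurent polynomial in every chart. It is
a \emph{global monomial} if moreover it equals some $X^v$ in some chart. These are
the cluster monomials written in Poisson coordinates.

A Laurent polynomial $f$ has \emph{bottom} $\bt f=v$ if $X^v$ occurs in $f$ and
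all exponents lie in $v+\sum_e\Z_{\ge0}e$. The \emph{top} $\tp f$ is defined with
$\Z_{\le0}$. We use the following known facts.

\smallskip\noindent
(C1) A function that is Laurent in one chart and in all adjacent charts is
regular \cite{BFZ,GHK}. In particular $X^v$ is regular exactly when
$\langle v,e\rangle\ge0$ for all vertices.

\smallskip\noindent
(C2) In every chart a global monomial $f$ has a bottom and a top, both with
coefficient $1$. If either of them pairs nonnegatively with all vertices, then $f$
is a monomial in that chart \cite{FZ,GHKK}.

\smallskip\noindent
(C3) Let $S$ be a set of vertices. The part of $f$ with exponents in
$\bt f+\Z S$ is a global monomial for the seed $S$. So is the part with exponents
in $\tp f+\Z S$ \cite{Mu,CL,Q}.

\smallskip
We also need the form in which (C3) is proved, namely restriction of scattering
diagrams \cite[Theorem 33]{Mu}, \cite[\S4]{CL}. Up to a linear change of the new
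coordinates, one may use $1+X^{-e}$ in \eqref{mut}. By sign coherence these
choices can be made so that a mutation sequence involves only binomials
$1+X^\gamma$ with $\gamma$ a nonnegative combination of the initial vertices.
Then $f$ is the transform of $X^{\bt f}$. Deleting the steps with
$\gamma\notin\Z S$ leaves a mutation sequence for $S$, which produces the first
part in (C3).

If a grading of $\Gamma$ is nonnegative on the vertices, then (C3) applies to the
lowest and highest components of $f$, with $S$ the set of vertices of degree zero.
Taking $S$ to be one vertex, we also see that if $f$ is not a monomial, there is a
vertex $e$ such that
\begin{equation}\label{edge}
m:=-\langle\tp f,e\rangle>0,\quad\text{and the terms of $f$ on $\tp f+\Z e$
add up to }X^{\tp f}(1+X^{-e})^m.
\end{equation}

\subsection{Quantization}
Take an irreducible representation of the Heisenberg relations
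$[\hat v,\hat w]=\I\omega(v,w)/2\pi$ in Weyl form, and put
$\hat X^v=e^{2\pi b\hat v}$. Faddeev's quantum dilogarithm $\varphi_b$ is
unimodular on $\R$, tends to $1$ at $-\infty$, and satisfies
\[
\varphi_b=\varphi_{1/b},\qquad
\varphi_b(x-\I b/2)=(1+e^{2\pi bx})\,\varphi_b(x+\I b/2).
\]
Put $\Phi_d(x)=\varphi_{b\sqrt d}(x/\sqrt d)$. The mutation \eqref{mut} is
quantized by $\hat v'=\Phi_{d_e}(\hat e)^{-1}\hat v\,\Phi_{d_e}(\hat e)$. The same
unitaries serve for the \emph{dual seed}, which has vertices $e/d_e$, weights
$1/d_e$ and parameter $1/b$.

\smallskip\noindent
(C4) If a global monomial $f$ equals $X^v$ in some chart, the positive operator
$\hat f=\hat X^v$ does not depend on that chart. In every chart, $\hat f$ acts as
a quantum Laurent polynomial on the space $\mathcal W$ spanned by polynomials
times Gaussians. These polynomials are related by the quantum mutations.

\smallskip
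For the first assertion, any two charts in which $f$ is a monomial are joined by
mutations commuting with $f$ \cite[Theorem 6.2]{CL}, and periodic mutation
sequences act by scalars \cite[\S5]{FG2}, \cite{N}. The other assertions are the
quantum Laurent phenomenon \cite{BZ} and the intertwining theorem of
\cite[\S5]{FG2}.

Say that $f$ has \emph{type $d$} if $\omega(\bt f,e)\in d\Z$ for all vertices.

\begin{lemma}\label{le:q}
Let $f$ be a global monomial.
\begin{enumerate}
\item The classical and quantum Laurent polynomials of $f$ have the same Newton
polytope, with coefficient $1$ at every corner.
\item Having type $d$ does not depend on the chart. In this case
$\hat f^{1/(b^2d)}$ is the operator of a global monomial of the dual seed, whose
Newton polytope is that of $f$ divided by $d$. If also $f'$ has type $d'$, then
$\omega(\bt f,\bt f')$ is independent of the chart modulo $d$ and modulo $d'$.
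\item Let $X^\eta$ be regular, and let $f_0$ be the lowest component of $f$ for the
grading $\omega(\eta,\cdot)$, of degree $c$. Then, strongly,
\[
\hat f_0^{\,\I s}=\lim_{\tau\to+\infty}e^{2\pi\I b^2c\tau s}
(\hat X^\eta)^{\I\tau}\hat f^{\,\I s}(\hat X^\eta)^{-\I\tau}\qquad(s\in\R).
\]
\item If $f=X^v+X^w$ in some chart, then $\hat f$ is the form sum of $\hat X^v$ and
$\hat X^w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the monomials by a generic linear function. The leading term of the right
side of \eqref{mut} is $X'^v$ or $X'^{v+\langle v,e\rangle e}$, according to the
sign of that function on $e$. This linear rule is the same in the classical, the
quantum and the dual case. This proves (1) and the statement on polytopes in (2).

By the same rule and (C3), the bottom mutates as
$v\mapsto v+\max(\langle v,e\rangle,0)e$. Hence $\omega(v,w)$ changes by $0$ or
$-\omega(v,e)\langle w,e\rangle\in d\Z$, for every $w\in\Gamma$. For two bottoms
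$v,v'$ the change of $\omega(v,v')$ is $0$ or $\pm\omega(v,e)\omega(v',e)/d_e$,
which lies in $d\Z\cap d'\Z$. Finally, type $d$ is exactly the integrality
condition for $v/d$ in the dual seed. This proves (2).

For (3), write $\hat f=U\hat X^{\bt f}U^{-1}$, where $U$ is a product of factors
$\Phi(\hat\gamma)^{\pm1}$ with $\gamma$ as after (C3). Conjugation by
$(\hat X^\eta)^{\I\tau}$ replaces $\hat\gamma$ with
$\hat\gamma-b\tau\omega(\eta,\gamma)$. The factors with $\omega(\eta,\gamma)>0$
tend strongly to $1$, and the remaining ones produce $\hat f_0$.

For (4), by \eqref{edge} we may assume $w=v+e$ with $\langle v,e\rangle=-1$. Then
$\hat f=\Phi_{d_e}(\hat e)^{-1}\hat X^v\Phi_{d_e}(\hat e)$. Put $\beta=b\sqrt{d_e}$
and diagonalize $x=\hat e/\sqrt{d_e}$, so that $\hat X^{v/2}$ is the shift by
$-\I\beta/2$. For $0\le y\le\beta/2$ the function $\varphi_\beta(x-\I y)$ is
analytic, with modulus comparable to $1+e^{2\pi xy}$. Moreover
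$|\varphi_\beta(x-\I\beta/2)|^2=1+e^{2\pi\beta x}$. So the two forms have the same
domain and the same values.
\end{proof}

\section{Toda charts and Baxter transformations}\label{sec:bax}

\subsection{Factorization coordinates}
Let $G$ be the adjoint group of $\g$, with Borel subgroups $B_\pm=TN_\pm$. Put
\[
I_0=\{g\in G[[z]]:g(0)\in B_+\},\qquad
I_\infty=\{g\in G[[z^{-1}]]:g(\infty)\in B_-\},
\]
and let $U_0,U_\infty$ be their pro-unipotent radicals. Let $\se_j,\sh_j,\sff_j$
$(0\le j\le r)$ be the Chevalley generators of the loop algebra, with
$\se_0\in z\g_{-\theta}$. Put $x_j(t)=e^{t\se_j}$ and $y_j(t)=e^{t\sff_j}$. Denote
by $\chi_j$ and $\chi_j^-$ the simple root coordinates on $U_0$ and $U_\infty$,
and for $j\ge1$ also those on $N_+$ and $N_-$.

For a reduced word $\bi=(i_1,\dots,i_\ell)$ of an element $w$ of the affine Weyl
group, put
\[
g(z)=x_{i_1}(t_1)\cdots x_{i_\ell}(t_\ell),\qquad L(z)=g(z)\kappa\quad(\kappa\in T),
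\qquad K_j=\alpha_j(\kappa),
\]
where $\alpha_0=-\theta$ on $T$. Let $\Gamma$ have the basis $[t_k]$, $[K_i]$
$(i\ge1)$, with
\begin{equation}\label{om}
\omega([t_k],[t_l])=-\tfrac12(\alpha_{i_k},\alpha_{i_l})\ \ (k<l),\quad
\omega([K_i],[t_k])=\tfrac12(\alpha_i,\alpha_{i_k}),\quad\omega([K_i],[K_j])=0.
\end{equation}
The \emph{seed of $\bi$} has a vertex $[t_l/t_k]$ of weight $d_j$ for each two
consecutive occurrences $k<l$ of a letter $j$. The matrix $L$ has the Sklyanin
bracket \eqref{skl}. We use two further known facts.

\smallskip\noindent
(L1) The map $(t_k)\mapsto g$ is injective on the torus, $g$ lies in
$I_\infty wI_\infty$, and the coefficients of $g$ are regular. Different reduced
words of $w$ give charts of one atlas, with the same $L$ \cite{FG1,W,SW}.

\smallskip\noindent
(L2) Write $g\in I_\infty w\nu$ with $\nu\in U_\infty\cap w^{-1}U_0w$, and let
$\Lambda_j$ be the affine fundamental weights. The minor
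$\langle s_{i_\ell}\cdots s_{i_k}\Lambda_{i_k}|\nu|\Lambda_{i_k}\rangle$ is
$\pm t_k^{-1}$ times a monomial in $t_{k+1},\dots,t_\ell$, and these minors form
the cluster of our seed (the Chamber Ansatz \cite{W}). The dual PBW generators,
that is, the coordinates of $\nu$ along the root subgroups, are cluster variables
\cite{GLS,GY}. So they are global monomials up to sign.

\smallskip
From now on $w=z^\lambda$ with $\lambda$ as in Section \ref{sec:main}, so
$\ell=2n$. We write the Gauss decomposition of a matrix as $g=g_-g_0g_+$. Since
$\lambda$ is dominant,
\begin{equation}\label{iw}
I_\infty z^\lambda I_\infty=
N_-[[z^{-1}]]\cdot z^\lambda T[[z^{-1}]]\cdot N_+[[z^{-1}]]_1,
\end{equation}
where the subscript $1$ means constant term $1$. Thus
$g_0=\prod_iA_i(z)^{\alpha_i^\vee}$, where $A_i$ is a polynomial of degree $n_i$
with $A_i(0)=1$. The rank one Bruhat decomposition of each $x_j(t)$ shows that
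the leading coefficient of $A_i$ is a monomial up to sign. By \eqref{cartan} it is
orthogonal to all vertices. Hence the coefficients of $L_\pm$ and $L_0^{\pm1}$ at
$z=\infty$ are regular. Write
\[
A_i(z)=\prod_{k=1}^{n_i}\Bigl(1-\frac z{z_{ik}}\Bigr),\qquad
\phi_i(z):=\chi_i(L_+)=\sum_{k=1}^{n_i}\frac{y_{ik}}{z-z_{ik}}
=\sum_{k\ge0}\frac{m_{ik}}{z^{k+1}},\qquad H_i=\sum_kz_{ik}.
\]

Generically the $z_{ik}$ are all distinct, and $(\kappa,z_{ik},y_{ik})$ are
birational coordinates up to ordering. Indeed, $z\mapsto B_-g(z)$ is a based map of
degree $\lambda$ to the flag variety. It determines $g$, because
$N_-[z]_1\cap N_-[[z^{-1}]]=1$. The space of such maps is irreducible of dimension
$2n=\ell$, with the poles and residues as birational coordinates \cite{FKMM}.

By Appendix \ref{app},
\begin{equation}\label{zy}
\{z_{ik},z_{jl}\}=0,\qquad\{z_{ik},y_{jl}\}=\delta_{ij}\delta_{kl}d_iz_{ik}y_{ik},
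\qquad\{H_i,m_{ik}\}=d_im_{i,k+1}.
\end{equation}
The $2n$ functions $z_{ik}$ and $K_iy_{ik}$ depend only on $t$, so \eqref{zy} shows
that $\omega$ is nondegenerate on the span of the $[t_k]$.

Words for $z^\lambda$ and $z^{\lambda'}$ concatenate to a reduced word for
$z^{\lambda+\lambda'}$. We label the two blocks by $(1)$ and $(2)$.

\begin{lemma}\label{le:loc}
For a concatenated word, the components of $m_{ik}$ and $H_i$ of highest degree in
$t^{(1)}$ are $m_{ik}^{(2)}$ and $H_i^{(2)}$. The component of $H_i$ of highest
degree in $t^{(2)}$ is $H_i^{(1)}$. For every $\lambda$, all $m_{ik}$ are global
monomials up to sign.
\end{lemma}

\begin{proof}
Write $L=g^{(1)}L^{(2)}$. Its Gauss decomposition is obtained from that of
$g^{(1)}_+L^{(2)}_-$. Multiply $t^{(1)}$ by $s$. The coefficient of
$\se_\alpha z^{-k}$ in $g_+^{(1)}$ is multiplied by $s^{\mathrm{ht}\,\alpha-kh}$,
where $k\ge1$. So as $s\to\infty$ we have $g^{(1)}_+\to1$ coefficientwise, and also
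$H^{(1)}_i\to0$. Hence $m_{ik}\to m_{ik}^{(2)}$ and $H_i\to H_i^{(2)}$. Scaling
$t^{(2)}$ instead gives $L_-^{(2)}\to1$ and $H_i\to H_i^{(1)}$.

For $k<\lambda_i$ the function $K_im_{ik}$ is the coordinate of $\nu$ along
$\se_iz^{-k-1}$, so (L2) applies. For general $k$, add a long enough first block.
The degree in $t^{(1)}$ is $-1$ on the vertices linking the blocks and $0$ on all
others. Now apply (C3), noting that mutations inside the first block fix the
variables of the second.
\end{proof}

\subsection{Toda charts}
Fix $i\ge1$ and drop it from the notation. Put $d=d_i$ and $N=2n_i-1$. Expand
$\phi$ as a Stieltjes continued fraction:
\begin{equation}\label{cf}
\phi^{[0]}=\phi,\qquad\phi^{[l]}=\frac{c_l}{z(1-\phi^{[l+1]})}\quad(0\le l\le N),
\qquad\phi^{[N+1]}=0.
\end{equation}
We recall three classical identities. First, $H=c_1+\dots+c_N$. Second, $m_k/c_0$
is the sum, over Dyck paths with $k$ up steps, of the product of the $c_l$ indexed
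by the heights these steps reach. Third, the products defined by
$\tau_k=\tau_{k-2}c_0c_1\cdots c_k$ and $\tau_{-1}=\tau_{-2}=1$ are Hankel
determinants in the $m$'s, and hence regular. By Appendix \ref{app},
\begin{equation}\label{cc}
\{c_{l+1},c_l\}=d\,c_lc_{l+1},\qquad\{c_k,c_l\}=0\quad(|k-l|\ne1).
\end{equation}

\begin{proposition}\label{pr:toda}
There is a chart and a sign $\sigma=\sigma_i$ such that $c_0=\pm X^{\gamma_0}$,
$c_l=\sigma X^{\gamma_l}$ for $1\le l\le N$, and $e_l=\gamma_{l+1}-\gamma_l$ is a
vertex of weight $d$ for $1\le l<N$.
\end{proposition}

We call it a \emph{Toda chart} for the node $i$.

\begin{proof}
By Lemma \ref{le:loc}, $\tau_0=m_0$ is a monomial up to sign in some chart.
Suppose the same holds for $\tau_0,\dots,\tau_{k-1}$ in one chart, and put
$\eta=[\tau_0\cdots\tau_{k-1}]$. Each $\omega([\tau_j],\cdot)$ is nonnegative on the
vertices. Let $S$ be the set of vertices orthogonal to $\eta$, and hence to all
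these $\tau_j$.

By \eqref{cc}, $c_l$ is an eigenfunction of $\{\log X^\eta,\cdot\}$ with eigenvalue
$-d(k-l+1)$ for $1\le l\le k$. This increases with $l$, and the $j$th up step of a
Dyck path reaches height at most $j$. So the highest component of $m_k$ is
$c_0c_1\cdots c_k$. By (C3), mutations in $S$ turn it into a monomial up to sign,
and they fix $\tau_0,\dots,\tau_{k-1}$. By induction we reach a chart in which
$c_l=\pm X^{\gamma_l}$ for all $l$.

In this chart $\tp m_k=\gamma_0+\dots+\gamma_k$, by the same grading. For $k\ge2$
the term $c_0\cdots c_{k-2}c_{k-1}^2$ occurs in $m_k$ with coefficient $1$. So each
$e_{k-1}$ is a nonnegative integer combination of vertices. Every exponent of $m_k$
other than the top lies in $\tp m_k-e_{k-1}-\sum_{l<k-1}\Z_{\ge0}e_l$. Therefore
the vertex $e$ in \eqref{edge} is $e_{k-1}$, and $m=1$. It follows that $c_k$ and
$c_{k-1}$ have the same sign, and that $d_e=-\omega(\tp m_k,e_{k-1})=d$.
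\end{proof}

\subsection{Baxter transformations}
Adjoin a Poisson central variable $a$, and call the vertices of the seed of $\bi$
\emph{old}.

\begin{proposition}\label{pr:bax}
\begin{enumerate}
\item In every chart $\sigma_iH_i$ has a bottom and a top, with coefficient $1$.
Each of
\[
e^+(a)=[a]+\bt H_i,\qquad e^-(a)=-[a]-\tp H_i
\]
can be added as a vertex of weight $d_i$. These formulas are compatible with
mutations at old vertices. The sign $\sigma_i$ does not depend on $\lambda$.
\item In a Toda chart, the mutations at $[a]+\gamma_1,\dots,[a]+\gamma_N$ take the
seed with $e^+(a)$ to the seed with $e^-(a)$. The matrix $L'$ defined by the new
coordinates has the same $\kappa$ and the same $z_{jk}$ as $L$, and
\begin{equation}\label{yy}
y'_{jk}=(1+\sigma_iaz_{jk})^{\delta_{ij}}\,y_{jk}.
\end{equation}
Further vertices may be present. They are unchanged provided $H_i$ remains regular.
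\item A function that is regular for the old seed, both in the coordinates of $L$
and in those of $L'$, is regular for the seed with $e^+(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $v_l=[a]+\gamma_l$. Until integrality is proved, we read \eqref{mut} for these
vectors as a power series in $a$. By \eqref{cc}, the mutation at $v_l$ turns $e_l$
into $v_{l+1}$ and $-v_{l-1}$ into $e_{l-1}$, and it fixes the other $e_k$.

Let $e$ be any other vertex. The terms of $H$ lie on different lines parallel to
$e$, so the regularity of $H$ gives $\omega(\gamma_l,e)\ge0$ for $l\ge1$. Hence $e$
never changes. The final seed consists of the original vertices with $v_1$
replaced by $-v_N$. In the Toda chart $v_1=e^+(a)$ and $-v_N=e^-(a)$.

After step $l<N$ the function $\sigma H$ has the form
$\sum_{k\ge1}X^{\gamma_k}+aX^{\gamma_l+\gamma_{l+1}}$, and the last step removes the
extra term. Thus $H'=H$. Also $m_0'=m_0+\sigma am_1$. Mutations are Poisson, so
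\eqref{zy} gives $m_k'=m_k+\sigma am_{k+1}$ for all $k$.

Compare this with the time one flow of $\sum_k\psi(z_{ik})$, where
$d\,z\psi'(z)=\log(1+\sigma az)$. By \eqref{zy} the flow is the map \eqref{yy}. The
two maps agree on the $m_k$, hence on $c_0,\dots,c_N$. Both fix the monomials
orthogonal to $\gamma_0,\dots,\gamma_N$. Since $N$ is odd, the span of these
vectors is nondegenerate, so the maps agree on a sublattice of finite index. Both
are the identity at $a=0$, so they coincide.

In particular every $X'^v$ is rational in $a$. Explicitly,
\[
X'^v=X^v\prod_{l=1}^N(D_l/D_{l-1})^{-\omega(v,\gamma_l)/d},\qquad
D_l=D_{l-1}+aX^{\gamma_l}D_{l-2},\quad D_0=D_{-1}=1.
\]
The zeros of $D_N=\prod_k(1+\sigma az_{ik})$ are simple. None is a zero of an
earlier $D_l$, since it would then be independent of $c_N$, and so be a common zero
of $D_{N-1}$ and $D_{N-2}$. Hence $\omega(v,\gamma_N)\in d\Z$. As the $e_l$ have
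weight $d$, the same holds for all $\gamma_l$ with $l\ge1$. This proves integrality
and (2).

For (1), adjoin a vector $p$ orthogonal to $\Gamma$ with $\omega(p,[a])=-d$. Then
$X'^p=X^p(1+\sigma aH+\cdots)$ is a global monomial. Start from the seed with
$e^+(a)$ and mutate old vertices, so that the extra vertex becomes $[a]+\gamma$. The
bottom of $X'^p$ is still $p$. By (C2), and by (C3) applied to this vertex,
$\sigma H$ has bottom $\gamma$ with coefficient $1$. The global monomial
$X^{-p}=X'^{-p}D_N$ gives the statement for the top in the same way. By Lemma
\ref{le:loc}, a concatenated word has
\begin{equation}\label{loc}
\bt H_i=\bt H_i^{(2)},\qquad\tp H_i=\tp H_i^{(1)},
\end{equation}
with the same coefficients. So $\sigma_i$ is the same for both blocks.

For (3), by (C1) it suffices to show that the function is Laurent after the mutation
at $v_1$. There it can have a pole only along $1+aX^{\gamma_1}=0$. The remaining
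mutations are isomorphisms away from divisors whose equations involve only
$aX^{\gamma_2},\dots,aX^{\gamma_N}$. So such a pole would persist in the last chart.
\end{proof}

\section{Lax matrix and Chevalley generators}\label{sec:lax}

Treat the entries of a datum $\ba$ of degree $\lambda$ as independent central
variables. Choose a splitting $\ba=\ba_-\cup\ba_+$ into a \emph{left} and a
\emph{right} part. Add to the seed of $\bi$ the vertices $e^\pm(a)$ for
$a\in\ba_\pm$, each formed with the node of $a$.

Every $H_j$ is invariant under \eqref{yy}. By Proposition \ref{pr:bax}(3) and (C1),
it is regular for this extended seed. So Proposition \ref{pr:bax}(2) moves any one
parameter from right to left without changing the other vertices. Thus \emph{all
splittings give charts of one atlas}.

Put $P_\pm(z)=\prod_{a_{is}\in\ba_\pm}(1+\sigma_ia_{is}z)^{-\varpi_i^\vee}$ and
$P=P_-P_+$. By \eqref{iw} there are unique $\sn_-\in N_-[z]_1$ and
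$\sn_+\in N_+[z]$ such that
\begin{equation}\label{lax}
\cL(z)=\sn_-P_-L\,P_+\sn_+\ \in I_\infty .
\end{equation}
Their coefficients are polynomials in $\ba$ and in the coefficients of $L_\pm$ at
infinity. Clearly $\cL\in I_0$ as well. Write $\cL=u_0\kappa=\bar\kappa u$ with
$u_0\in U_0$, $u\in U_\infty$ and $\bar\kappa\in T$. Define
\[
E_j=\chi_j(u_0),\qquad F_j=\chi_j^-(u),\qquad\bar K_j=\alpha_j(\bar\kappa)
\qquad(0\le j\le r).
\]

\begin{proposition}\label{pr:lax}
The matrix $\cL$ does not depend on the splitting. Its coefficients are regular,
and it has the Sklyanin bracket \eqref{skl}.
\end{proposition}

\begin{proof}
We have $\cL_0=PL_0$. The maps $\Ad P_-$ on $\mathfrak n_-$ and $\Ad P_+^{-1}$ on
$\mathfrak n_+$ are polynomial in $z$, so $\cL_\pm$ have poles only at the points
$\zeta=z_{ik}$. Near such a point, the Gauss decomposition relative to the $i$th
minimal parabolic subgroup gives
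\[
\cL_+=x_i\Bigl(\frac\rho{z-\zeta}\Bigr)\cdot(\text{regular}),\qquad
\cL_-=(\text{regular})\cdot y_i\Bigl(\frac{\rho^-}{z-\zeta}\Bigr),\qquad
\rho\rho^-=-\lim_{z\to\zeta}\frac{(z-\zeta)^2}{\alpha_i(\cL_0)},
\]
where $\rho=y_{ik}\prod_{a_{is}\in\ba_+}(1+\sigma_ia_{is}\zeta)$. Moreover
$\cL_+(\infty)=\cL_-(0)=1$, and $\cL_-$ is regular at infinity. By Liouville's
theorem, $\cL$ is determined by $\cL_0$ and the residues $\rho$. By \eqref{yy}, these
do not change when a parameter is moved.

For every splitting, the coefficients of $\cL$ are regular for the old seed. So
Proposition \ref{pr:bax}(3) and (C1) show that they are regular.

For the bracket, put all parameters on the left, so that $\cL=\sn_-PL$. Let
$\mathcal T$ be the space of rational $\g$-valued functions $\xi(z)$ with
$\xi(0)\in\mathfrak b_+$ and $\xi(\infty)\in\mathfrak b_-$, which lie in
$\g[[z-\zeta]]+\Ad_\cL\g[[z-\zeta]]$ at every other point $\zeta$. If
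$\xi\in\mathcal T$ takes values in $\mathfrak n_-$, then $\Ad\sn_-^{-1}\xi$ has no
finite poles, since $\Ad P$ is polynomial on $\mathfrak n_-$. Then $\xi$ is constant,
and so $\xi=0$. Now consider
\[
\{\cL(z)\overset\otimes,\cL(w)\}(\cL(z)\otimes\cL(w))^{-1}
-\mathsf r+\Ad_{\cL(z)\otimes\cL(w)}\mathsf r .
\]
The pole at $z=w$ cancels, and this expression lies in
$\mathcal T\otimes\mathcal T$. It vanishes modulo
$\mathfrak n_-\otimes\g+\g\otimes\mathfrak n_-$, because $L$ satisfies \eqref{skl}
and $B_-\times B_-$ fixes $\mathsf r$ modulo this subspace. Hence it is zero.
\end{proof}

\begin{proposition}\label{pr:gen}
The functions $E_j$ and $F_j$ are global monomials of type $d_j$. The function
$\bar K_j$ is a monomial, and $K_j\bar K_j$ is central.
\end{proposition}

\begin{proof}
By \eqref{cartan}, $K_j\bar K_j$ is central. Up to sign $\bar K_j$ is a monomial,
since the leading coefficients of the $A_i$ are. As $E_j$ and $F_j$ are regular, it
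suffices to make each a monomial in some chart. We first do so up to sign.

With all parameters on the left, $E_j=\sum_{i_k=j}t_k$ for $j\ge1$. With all on the
right, the same holds for $j=0$. This sum becomes a monomial after mutating the
vertices of the letter $j$ from left to right.

The word $\bi$ ends with the letter $0$. With all parameters on the left,
$F_0=\chi_0^-(L_+)=K_0/t_\ell$.

For $i\ge1$ and all parameters on the right, $F_i=\bar K_if$ with
$f=\chi^-_i(g_-(\infty))$. By \eqref{EF}, $f\ne0$. If $\lambda_i>0$, choose a word
beginning with $i$. Then $f=1/t_1$. If $\lambda_i=0$, then $(i,\bi)$ and $(\bi,i)$
are reduced words of the same element, and we may write $x_i(t)g=g'x_i(t')$.
Comparing the components in the $i$th Levi subgroup at $z=\infty$ gives
\[
1/t'=\alpha_i(g_0)|_{z=\infty}\,(1/t+f).
\]
The left side is a global monomial, and the prefactor is $\pm$ a monomial orthogonal
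to the vertices of $\bi$. Applying (C3) to the grading by $t$ shows that $\pm f$ is a
global monomial for the seed of $\bi$.

In a chart where $E_j$ is a monomial, \eqref{EF} says that
\begin{equation}\label{Fform}
F_j=K_j/E_j+(\text{terms Poisson commuting with }E_j)+\bar K_j/E_j .
\end{equation}
The outer terms are the bottom and the top. So the signs of $F_j$ and $\bar K_j$ are
positive.

Give $t_k$ the weight $\alpha_{i_k}$. In the chart of $\bi$, every vertex has weight
a multiple of the null root. So \eqref{om} gives $\omega([t_k],e)\in d_{i_k}\Z$, and
$E_j$ has type $d_j$. In a chart where $F_j$ is a monomial, \eqref{EF} gives
$\bt E_j=[\bar K_j/F_j]$. So $F_j$ has type $d_j$ too.
\end{proof}

\section{Proofs of the main theorems}\label{sec:pf}

Let $\cH_\bi=L^2(\R^n)$ be the irreducible Heisenberg representation of the span of
the $[t_k]$. The kernel of $\omega$ on the extended lattice is spanned by the
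$[a_{is}]$ and the $[K_i\bar K_i]$. Give the $a_{is}$ their numerical values and set
$K_i\bar K_i=1$. Then
\begin{equation}\label{K0}
\hat K_i=K_i^0\prod_sa_{is}^{1/2}\qquad(i\ge1),
\end{equation}
where $K_i^0$ is a product of real powers of the $\hat t_k$, independent of $\ba$.
We extend the notation $K_i^0$ to $i=0$ by $\alpha_0=-\theta$.

Let $V_{\ba_-|\ba_+}$ be $\cH_\bi$ with the operators $\hat E_j,\hat F_j,\hat K_j$
given by (C4). Up to unitary equivalence it is independent of the word and the
splitting. We set $V_\ba=V_{\emptyset|\ba}$.

\subsection{Proof of Theorem \ref{th:1}}
(i) \emph{Relations.} The sum of the spaces $\mathcal W$ of all charts is a common
invariant core for the generators and their duals. By (C4), each relation can be
checked on quantum Laurent polynomials in one chart. Those involving $K_i$ or
$\tilde K_i$ follow from homogeneity.

Choose a chart with $E_i=X^v$. Then
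$\hat X^v\hat X^w=q_i^{\mu}\hat X^w\hat X^v$, where $\mu=2\omega(v,w)/d_i$. So the
$q$-Serre relation for $(E_i,E_j)$ holds if
\begin{equation}\label{range}
\mu\in\{C_{ij},C_{ij}+2,\dots,-C_{ij}\}
\end{equation}
for all exponents $w$ of the quantum polynomial of $E_j$. By Appendix \ref{app} this
holds for the classical exponents. Lemma \ref{le:q}(1) gives the same bounds for the
quantum exponents. The parity is the same because $E_i$ has type $d_i$. In the same
way, \eqref{EF} and \eqref{Fform} give the last relation in \eqref{rel}. The Serre
relations for the $F$'s are proved like those for the $E$'s.

For the dual Serre relation we need \eqref{range}, with $C_{ji}$ in place of
$C_{ij}$, for $\tilde\mu=2\omega(v,\tilde w)$. Here $\tilde w$ runs over the exponents
of $\tilde E_j$. The bounds follow from Lemma \ref{le:q}(2), since
$d_iC_{ij}/d_j=C_{ji}$. We have $\tilde\mu\equiv2\omega(\bt E_i,\bt E_j)/d_j$ modulo
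$2$. By the same lemma this residue can be computed in a chart where $E_j$ is a
monomial, and there it equals $C_{ji}$. The remaining dual relations follow in the
same way.

Finally let $f,f'$ be two of the $E$'s and $F$'s, with $f'$ at the node $j$. Any term
of $f$ commutes with any term of $\tilde f'$ up to the same factor
$\exp(2\pi\I\,\omega(\bt f,\bt f')/d_j)$. Computing in a chart where $f'$ is a
monomial shows that this factor is $\pm1$.

\smallskip
(ii) \emph{Irreducibility.} Put all parameters on the left. Let $\mathcal M$ be the
von Neumann algebra generated by the imaginary powers of the $\hat F_j$ and
$\hat K_j$. For an affine fundamental weight $\Lambda$ and an affine Weyl group
element $v$, put $M_v=\langle v\Lambda|u|\Lambda\rangle$. We claim that every nonzero
$M_v$ is, up to sign, a global monomial whose operator is affiliated with
$\mathcal M$.

This is clear for $M_1=1$. Suppose $s_jv>v$, and put
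$m=\langle v\Lambda,\alpha_j^\vee\rangle$ and
$M^{(k)}=F_j^{-k}\langle v\Lambda|\se_j^ku|\Lambda\rangle$. By \eqref{Fu}, for some
constant $c$,
\[
\{\log F_j,M^{(k)}\}=d_j\bigl((c-k)M^{(k)}-M^{(k+1)}\bigr),\qquad M^{(m+1)}=0.
\]
So the eigenvalues of $\{\log F_j,\cdot\}$ occurring in $M_v$ are among $d_j(c-k)$ for
$0\le k\le m$. The component for $k=m$ is $M^{(m)}/m!=\pm F_j^{-m}M_{s_jv}$. If it is
nonzero, then so is $M_v$, and it is the lowest component. Apply (C3) and Lemma
\ref{le:q}(3) in a chart where $F_j$ is a monomial. Since $M_{s_jv}$ is regular, the
claim follows by induction.

We have $\cL_+=L_+$. So $u$ differs from $\kappa^{-1}\nu\kappa$ by a left factor in
$U_\infty\cap z^{-\lambda}U_\infty z^\lambda$, which does not affect the minors in
(L2). By their triangular form, all $\hat t_k^{\,\I s}$ lie in $\mathcal M$. Hence
$\mathcal M$ contains all bounded operators.

\smallskip
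(iii) \emph{Inequivalence.} The limits in (ii) do not involve $\ba$. So an intertwiner
$V_{\ba|\emptyset}\to V_{\ba'|\emptyset}$ between data of the same degree commutes
with all $\hat t_k$, and is a scalar. Write $\chi_i^-(g_-)=\sum_km^-_kz^{-k}$. The
$m_k^-$ are nonzero and homogeneous of different degrees in $t$. By \eqref{lax},
\[
F_i/\bar K_i=\sum_k\sigma_i^k\,\varepsilon_k(a_{i1},\dots,a_{i\lambda_i})\,m_k^-,
\]
where the $\varepsilon_k$ are the elementary symmetric functions. The quantum
polynomial is symmetric in the $a_{is}$. By Lemma \ref{le:q}(1) it has the same form,
with nonzero coefficients of the same degrees. So it determines the multiset
$\{a_{is}\}$. If the intertwiner is nonzero, then $\ba=\ba'$. \qed

\subsection{Proof of Theorem \ref{th:2}}
(i) \emph{Tensor products.} Consider $V_{\ba|\emptyset}\otimes V_{\emptyset|\ba'}$,
with words $\bi$ and $\bi'$. The product $L^{(1)}L^{(2)}$ is the matrix $L$ of the
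concatenated word, with coordinates $t_k^{(1)}$, $K^{(1)}_{i'_k}t_k^{(2)}$ and
$\kappa^{(1)}\kappa^{(2)}$. These satisfy \eqref{om}. The matrix
\[
\cL^{(1)}\cL^{(2)}=\sn_-P_-L^{(1)}L^{(2)}P_+\sn_+
\]
lies in $I_\infty$. By the uniqueness in \eqref{lax}, it is the Lax matrix for the
splitting $\ba|\ba'$. Therefore $K_j$ and $\bar K_j$ are multiplicative, and
\begin{equation}\label{sum}
E_j=E_j^{(1)}+K_j^{(1)}E_j^{(2)},\qquad F_j=F_j^{(1)}\bar K_j^{(2)}+F_j^{(2)} .
\end{equation}

The central characters agree and the ranks of $\omega$ add up. So
$\cH_\bi\otimes\cH_{\bi'}$ is the irreducible Heisenberg representation underlying
$V_{\ba|\ba'}$. By \eqref{loc}, the extended seed of the concatenation consists of the
extended seeds of the two factors and the linking vertices. We may therefore mutate
inside each factor until $E_j^{(1)}$ and $E_j^{(2)}$ are monomials. Then $E_j$ is a
global monomial with two terms, and Lemma \ref{le:q}(4) shows that $\hat E_j$ is the
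form sum in \eqref{cop}. The two exponents differ by a vertex of weight $d_j$, so the
same holds for $\tilde E_j$. The argument for $F_j$ is identical. This proves (1).

\smallskip
(ii) \emph{The $R$ matrix.} Using the operators of a Toda chart, define the Baxter
operator on $\cH_\bi$ by
\begin{equation}\label{Q}
Q_i(a)=\Phi_{d_i}(\hat\gamma_N+\hat a)\cdots\Phi_{d_i}(\hat\gamma_1+\hat a),
\qquad\hat a=\frac{\log a}{2\pi b}.
\end{equation}
By Proposition \ref{pr:bax}, it is the intertwiner that moves $a$ from right to left.
Put $Q_\ba=\prod_{i,s}Q_i(a_{is})$.

Identify $\cH_{\bi\bi'}$ with $\cH_\bi\otimes\cH_{\bi'}$ through the coordinates
$\hat t_k\otimes1$ and $K^0_{i'_k}\otimes\hat t'_k$. This identification is
associative and independent of the data. By \eqref{K0} it differs from the one in (i)
by constant factors. To remove them, let $Z_\ba$ be the product of imaginary powers of
the $K_i^0$ such that
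\[
Z_\ba\hat t_kZ_\ba^{-1}=\alpha_{i_k}(\zeta)^{-1}\hat t_k,\qquad
\zeta\in T,\quad\alpha_i(\zeta)=\prod_sa_{is}^{1/2}\quad(i\ge1).
\]
It commutes with all Baxter operators and acts as $Z_\ba\otimes Z_\ba$ on a
concatenation. Put $\cQ_\ba=Q_\ba Z_\ba^{-1}$, and let a superscript list the factors
whose concatenated word is used. Then
\[
J_{\ba,\ba'}=(Q^{12}_\ba)^{-1}(1\otimes Z_\ba)\,Q^1_\ba
=(\cQ^{12}_\ba)^{-1}\cQ^1_\ba
\]
is a unitary intertwiner $V_\ba\otimes V_{\ba'}\to V_{\ba\cup\ba'}$.

Fix one word for each degree. Let $B:\cH_{\bi\bi'}\to\cH_{\bi'\bi}$ implement the change
of reduced word in (L1), with $B=1$ for equal degrees. It is independent of the entries
of the data. The operator
\begin{equation}\label{R}
\check R(\ba,\ba')=J_{\ba',\ba}^{-1}\,B\,J_{\ba,\ba'}
=(\cQ^1_{\ba'})^{-1}\,\cQ^{12}_{\ba'}\;B\;(\cQ_\ba^{12})^{-1}\,\cQ_\ba^1
\end{equation}
is a unitary intertwiner of the required form. It is unique up to a scalar, by (1) and
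Theorem \ref{th:1}. This proves (2).

\smallskip
(iii) \emph{The Yang--Baxter equation.} We first observe that if a product of operators
$Q_i(a)^{\pm1}$, each acting on some consecutive factors, is a scalar, then it equals
$1$. Indeed, multiplying all $t_k$ of the total word by $s$ is implemented by a unitary.
It fixes the old vertices and conjugates each $Q_i(a)$ to $Q_i(s^{-h}a)$, which tends
strongly to $1$ as $s\to\infty$.

Together with irreducibility, this shows that $Q_\ba$ is independent of the order of its
factors and of the Toda charts. In particular the operators $B$ intertwine the Baxter
operators of the concatenated words. It also gives
\begin{equation}\label{ass}
J_{\ba\cup\ba',\ba''}(J_{\ba,\ba'}\otimes1)
=J_{\ba,\ba'\cup\ba''}(1\otimes J_{\ba',\ba''}).
\end{equation}
To see this, note that both sides are intertwiners onto an irreducible representation,
so they are proportional. After canceling common factors and the operators $Z$, this
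says that $(Q^{123}_{\ba'})^{-1}Q^{12}_{\ba'}$ is proportional to
$(Q^{23}_{\ba'})^{-1}Q^2_{\ba'}$. By the observation, the constant is $1$.

Transport each ordering of the triple tensor product by the operator \eqref{ass}. Then
$\check R\otimes1$ and $1\otimes\check R$ become $B\otimes1$ and $1\otimes B$. For equal
degrees these are the identity. So $\check R$ satisfies the braid relation, which is
\eqref{ybe}. In general the two sides of the braid relation are proportional by
irreducibility. Their ratio is the one for $B$, so it does not depend on the entries of
the data. \qed

\begin{remark}
The substitution $z\mapsto xz$ in \eqref{lax} multiplies all entries of $\ba$ by $x$, and
it replaces $E_0,F_0$ by $xE_0,x^{-1}F_0$. So the overall scale of $\ba$ is the usual
spectral parameter. The ratios of the entries are continuous spins.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Type $A^{(1)}_1$}
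Take $\lambda=\alpha^\vee$, $\bi=(1,0)$ and $\ba=\{a_1,a_2\}$. Then
\[
E_0=t_2,\qquad E_1=t_1\Bigl(1+\frac{a_1}{t_1t_2}\Bigr)\Bigl(1+\frac{a_2}{t_1t_2}\Bigr),
\qquad F_1=\frac1{K_1t_1},\qquad K_1=\frac{\sqrt{a_1a_2}}{t_1t_2}.
\]
Hence $E_1F_1-K_1-K_1^{-1}=\sqrt{a_1/a_2}+\sqrt{a_2/a_1}$, the Casimir value of the
principal series used in \cite{BT,CD}. For two sites the chart of the word is already a
Toda chart, with $\sigma=-1$ and
\[
(X^{\gamma_1},X^{\gamma_2},X^{\gamma_3})=
\bigl((t_3t_4)^{-1},(t_2t_3)^{-1},(t_1t_2)^{-1}\bigr).
\]

\subsection{The smallest representations}
Let $\lambda=\theta^\vee$. Then $n=h^\vee-1$, where $h^\vee$ is the dual Coxeter number.
Outside type $A$ the datum is a single number. Theorem \ref{th:2} then gives a unitary
solution of \eqref{ybe} with one spectral parameter for each space. For instance:
\[
\begin{array}{c|ccccccc}
\hat\g&B_r^{(1)}&C_r^{(1)}&G_2^{(1)}&F_4^{(1)}&E_6^{(1)}&E_7^{(1)}&E_8^{(1)}\\[2pt]
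{}^L\hat\g&A_{2r-1}^{(2)}&D_{r+1}^{(2)}&D_4^{(3)}&E_6^{(2)}&E_6^{(1)}&E_7^{(1)}&E_8^{(1)}\\[2pt]
n&2r-2&r&3&8&11&17&29
\end{array}
\]
The column $C^{(1)}_r$ has the same symmetry and the same number of variables as the
$q$-oscillator solution of \cite{KOS}.

\appendix
\section{Poisson brackets}\label{app}

Let $\Omega\in\g\otimes\g$ be the Casimir tensor and $\Omega_0$ its Cartan part. Choose
root vectors with $(\se_\alpha,\sff_\alpha)=1$, so that
$\se_{\alpha_j}\otimes\sff_{\alpha_j}=d_j\se_j\otimes\sff_j$. The Sklyanin bracket is
\begin{equation}\label{skl}
\{L(z)\overset\otimes,L(w)\}=[\mathsf r,L(z)\otimes L(w)],\qquad
\mathsf r=\tfrac12\Omega_0+\sum_{\alpha>0}\se_\alpha\otimes\sff_\alpha
+\frac{z\,\Omega}{w-z}.
\end{equation}
It holds for a single factor $x_j(t)\kappa$ by a rank one computation, and it is
multiplicative. So it holds for every word. Letting $z\to0$ and $z\to\infty$ gives
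\begin{equation}\label{cartan}
\{\log K_j,L\}=\tfrac{d_j}2[\sh_j,L]=-\{\log\bar K_j,L\}.
\end{equation}
Here $\bar K_j$ may equally be read as the leading coefficient of $\alpha_j(L_0)$ at
infinity.

\subsection{Poles and residues}
The factor $L_0$ is invariant under $N_-$ on the left and $N_+$ on the right. The
function $\phi_j$ is invariant under $B_-$ on the left, and it is killed on the right by
all $\se_\alpha$ with $\alpha\ne\alpha_j$. On the right, $\se_j,\sh_j,\sff_j$ send
$\phi_j$ to $1,-2\phi_j,-\phi_j^2$, and $\sff_j$ sends the logarithm of the $i$th
principal minor to $\delta_{ij}\phi_i$. Hence \eqref{skl} gives $\{A_i(z),A_j(w)\}=0$ and
\begin{align}
\{\log A_i(z),\phi_j(w)\}&=\delta_{ij}d_i\,z\,\frac{\phi_i(w)-\phi_i(z)}{w-z},
\label{Aphi}\\
\{\phi_i(z),\phi_i(w)\}&=d_i\,
\frac{(\phi_i(w)-\phi_i(z))(w\phi_i(w)-z\phi_i(z))}{w-z}.\label{phiphi}
\end{align}
Taking residues in \eqref{Aphi} gives \eqref{zy}. Letting $z\to\infty$ in \eqref{phiphi}
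gives $\{c_0,\phi(w)\}=-d\,\phi(w)(w\phi(w)-c_0)$. Substitution now shows that
$\phi^{[1]}=1-c_0/(z\phi)$ again satisfies \eqref{phiphi}, and that
$\{c_0,\phi^{[1]}\}=-d\,c_0\phi^{[1]}$. So $c_0$ commutes with $\phi^{[1]}/c_1$, and
\eqref{cc} follows by induction.

\subsection{Chevalley generators}
Expanding \eqref{skl} for $\cL$ at $z=\infty$ gives
\[
\{F_j,\cL\}=d_j\bigl(-\bar K_j\se_j\cL+\cL\se_j+\tfrac12F_j\cL\sh_j\bigr).
\]
The expansions of this identity at $0$ and at $\infty$ give
\begin{gather}
\{E_i,F_j\}=\delta_{ij}d_i(\bar K_i-K_i),\label{EF}\\
\{F_j,u\}=d_j\bigl((\tfrac12F_j\sh_j-\se_j)u+u(\se_j+\tfrac12F_j\sh_j)\bigr).\label{Fu}
\end{gather}
Write $u=y_j(F_j)u'$. Then \eqref{Fu} says that $\{\log F_j,\cdot\}$ acts on $u'$ as
infinitesimal conjugation by $-d_j(\sh_j/2+\se_j/F_j)$. In particular \eqref{Fu} remains
valid in the central extension of the loop group. This element of $sl_2$ is conjugate to
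$-d_j\sh_j/2$. For $k\ne j$, the function $F_k=\chi_k^-(u')$ generates an irreducible
$sl_2$-module of dimension $1-C_{jk}$. So the eigenvalues of $\{\log F_j,\cdot\}$
occurring in $F_k$ lie in $\frac{d_j}2\{C_{jk},C_{jk}+2,\dots,-C_{jk}\}$. The same
argument at $z=0$ applies to the $E$'s and gives \eqref{range} for the classical
exponents.

\end{document}
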